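\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\T{\mathscr{T}}
\def\V{\mathscr{V}}
\def\W{\mathscr{W}}
\def\X{\mathscr{X}}
\def\Y{\mathscr{Y}}
\def\Se{\mathbb{S}}
\def\PD{\mathfrak{P}(\mathcal{D})}
\def\lD{{}^{\perp_1}\mathcal{D}}
\def\rD{\mathcal{D}^{\perp_1}}
\renewcommand{\k}{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}

\begin{document}

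\title[Mutation of torsion pairs]{Mutation of torsion pairs with respect to an arbitrary rigid subcategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou and Zhu showed that torsion pairs can be mutated with respect to a functorially finite rigid subcategory $\D$ such that $\Se\D=\D[2]$, where $\Se$ is the Serre functor. We replace this hypothesis by a necessary and sufficient condition on the Auslander--Reiten triangles ending in $\D$, and we give a criterion for a single torsion pair to be mutable. Mutation always exists and commutes with taking cores if and only if $\Se\D\subset\D[2]*\D[3]$. It is always possible in $d$-Calabi--Yau categories if and only if $d\in\{1,2,3\}$.
\end{abstract}

\maketitle

\section*{Introduction}

The clusters of a cluster algebra \cite{FZ} are produced from one another by mutation. The categorical form of this operation, which exchanges summands of a cluster tilting object along approximation triangles, first appeared in cluster categories \cite{BMRRT}. Iyama and Yoshino \cite{IY} formulated it for subcategories of a triangulated category $\C$. One fixes a functorially finite rigid subcategory $\D$, and the forward mutation $\mu^{-1}(\X;\D)$ of a subcategory $\X\supset\D$ consists of the cones of the left $\D$-approximations of objects of $\X$. The same construction gives mutation of silting subcategories \cite{AI}.

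Zhou and Zhu \cite{ZZ} applied it to torsion pairs or, equivalently, to cotorsion pairs. Let $\C$ be Hom-finite and Krull--Schmidt with a Serre functor $\Se$, and let $(\X,\Y)$ be a cotorsion pair whose core $I(\X)=\X\cap\Y$ contains $\D$. Their main theorem \cite[Theorem~3.3]{ZZ} says that if $\Se\D=\D[2]$, then $(\mu^{-1}(\X;\D),\mu^{-1}(\Y;\D))$ is a cotorsion pair with core $\mu^{-1}(I(\X);\D)$, and likewise for backward mutation. The hypothesis lets them identify mutation with the shift of a subfactor triangulated category.

This method has been extended several times. It applies in extriangulated categories when the two $\Ext^1$-orthogonals of $\D$ coincide \cite{CZZ}, and to $n$-cotorsion pairs when $\Se\D=\D[n+1]$ \cite{CZ}. Nakaoka \cite{Na2} and Nakaoka and Palu \cite{NP} replaced $\D$ by a suitable twin cotorsion pair. A related construction in $2$-Calabi--Yau categories, by means of almost split morphisms, is due to Fedele \cite{F}. A mutation obtained from a shift functor is invertible. We shall see that the forward $\D$-mutation permutes the cotorsion pairs whose cores contain $\D$ only when $\Se\D=\D[2]$, so a different method is needed to go further.

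In this paper we determine the exact hypothesis on $\D$. For an object $C$, let $\mu C$ be the cocone of its minimal right $\D$-approximation. Our main result, Theorem~\ref{thm:main}, states that $\mu^{-1}(\X;\D)$ is the left part of a cotorsion pair for every $(\X,\Y)$ with $\D\subset I(\X)$ if and only if
\[\mu^3(\tau D)=0\quad\text{or}\quad\mu^3(E_D)=0\]
for each Auslander--Reiten triangle $\tau D\to E_D\to D\to\tau D[1]$ with $D\in\D$. For comparison, the hypothesis of \cite{ZZ} implies $\mu^2(\tau D)=0$. The right part of the new pair is $\rD\cap(\D*\Y[1])$. The formula for the core holds as well, for all pairs, if and only if $\Se\D\subset\D[2]*\D[3]$ (Theorem~\ref{thm:core}). For arbitrary $\D$, the mutability of an individual pair can be tested on the objects $E_D$ alone (Theorem~\ref{thm:test}).

When $\mu^{-1}(\X;\D)$ is not a torsion class, one can look for the smallest torsion class containing it. We show that this always exists for a cluster tilting object. It does not exist in general. In fact, all cotorsion pairs in $d$-Calabi--Yau categories can be mutated for $d\in\{1,2,3\}$, while for every other integer $d$ there is an example without such a smallest torsion class (Theorem~\ref{thm:CY}).

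The plan of the paper is the following. Section~1 collects definitions and elementary facts. In Section~2 we construct the mutated pair and prove the results which need no Serre functor. Section~3 contains the main theorems. Section~4 deals with the smallest torsion class containing a mutation. In Section~5 we work out type $A_2$ and treat Calabi--Yau categories.

\section{Torsion pairs and mutation of subcategories}

Throughout, $\k$ is a field, $(-)^*$ is the $\k$-dual, and $\C$ is a $\k$-linear Hom-finite Krull--Schmidt triangulated category. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. We write $\add\M$ for the subcategory generated by a class $\M$ of objects, and $\ind\M$ for the indecomposable objects in $\M$. Morphisms are composed from right to left. The cocone of a morphism is its cone shifted by $[-1]$. We put $\Ext^1(A,B)=\Hom(A,B[1])$ and
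\[\M^{\perp_1}=\{C\mid\Ext^1(\M,C)=0\},\qquad{}^{\perp_1}\M=\{C\mid\Ext^1(C,\M)=0\}.\]
We call $\M$ \emph{rigid} if $\Ext^1(\M,\M)=0$. The class of objects $C$ admitting a triangle $X\to C\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$ is denoted by $\X*\Y$. This operation is associative.

We often use that a right $\M$-approximation is the direct sum of a minimal one and a morphism $M\to0$ with $M\in\M$, and dually. In particular, the cone of a minimal approximation is a summand of the cone of any other.

\begin{defn}[\cite{IY,Na1,ZZ}]
A pair $(\X,\Y)$ of subcategories is a \emph{cotorsion pair} if $\Ext^1(\X,\Y)=0$ and $\C=\X*\Y[1]$. In this case $(\X,\Y[1])$ is called a \emph{torsion pair}, $\X$ a \emph{torsion class}, and $I(\X)=\X\cap\Y$ the \emph{core}. The pair is \emph{rigid} if $\X$ is rigid. We call $\X$ \emph{cluster tilting} if $(\X,\X)$ is a cotorsion pair.
\end{defn}

All results will be stated for cotorsion pairs. Shifting the right parts turns them into results on torsion pairs.

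\begin{prop}[{\cite[Proposition~2.3]{IY} and its dual}]\label{prop:iy}
A subcategory is the left (resp.\ right) part of a cotorsion pair if and only if it is closed under extensions and contravariantly (resp.\ covariantly) finite. Any cotorsion pair $(\X,\Y)$ satisfies $\X={}^{\perp_1}\Y$ and $\Y=\X^{\perp_1}$.
\end{prop}

From now on, $\D$ is a functorially finite rigid subcategory of $\C$. Then $(\D,\rD)$ and $(\lD,\D)$ are cotorsion pairs. So each object $C$ lies in a triangle
\begin{equation}\label{eq:Z}
D_1\to Z\to C\to D_1[1]\qquad\text{with }D_1\in\D,\ Z\in\lD,
\end{equation}
whose last morphism is a left $\D[1]$-approximation. We write $\uHom(A,B)$ for $\Hom(A,B)$ modulo the morphisms factoring through objects of $\D$.

\begin{defn}[\cite{IY}]
For $C\in\C$, define $\mu^{-1}C$ and $\mu C$ by the triangles
\[C\to D^C\to\mu^{-1}C\xrightarrow{e_C}C[1],\qquad\mu C\to D_C\xrightarrow{p_C}C\xrightarrow{h_C}(\mu C)[1],\]
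where $C\to D^C$ is a minimal left and $p_C$ a minimal right $\D$-approximation. For a subcategory $\M\supset\D$, put $\mu^{\pm1}(\M;\D)=\add(\D\cup\{\mu^{\pm1}M\mid M\in\M\})$.
\end{defn}

Both operations preserve finite direct sums, and $\mu C=0$ if and only if $C\in\D$. In spite of the notation, they are not mutually inverse in general.

\begin{lem}\label{lem:basic}
Let $A,B\in\C$.
\begin{enumerate}
\item We have $\mu^{-1}A\in\lD$ and $\mu B\in\rD$.
\item If $A\in\lD$, then $\Ext^1(A,\mu B)\cong\uHom(A,B)$, and $A\cong\mu^{-1}\mu A\oplus D$ for some $D\in\D$.
\item If $B\in\rD$, then $\Ext^1(\mu^{-1}A,B)\cong\uHom(A,B)$, and $B\cong\mu\mu^{-1}B\oplus D$ for some $D\in\D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\in\lD$. The exact sequence
\[\Hom(A,D_B)\to\Hom(A,B)\to\Ext^1(A,\mu B)\to\Ext^1(A,D_B)=0\]
gives the first isomorphism in (2). Taking $A\in\D$, we get $\mu B\in\rD$. Since $\Hom(A[-1],\D)=0$, the morphism $\mu A\to D_A$ is a left $\D$-approximation. Its cone is $A$, which gives the second isomorphism. The other assertions are dual.
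\end{proof}

\begin{lem}\label{lem:star}
Let $\M\supset\D$ be a subcategory closed under extensions. Then
\[\D*\M[1]=\{C\mid\mu C\in\M\}\quad\text{and}\quad\mu^{-1}(\M;\D)=\lD\cap(\D*\M[1]).\]
In particular, $\D*\M[1]$ is closed under direct summands, and $\D*\D[1]=\{C\mid\mu^2C=0\}$.
\end{lem}

\begin{proof}
Take a triangle $M\to D\to C\to M[1]$ with $M\in\M$ and $D\in\D$. Let $K$ be the cocone of the right $\D$-approximation $D\oplus D_C\to C$. The octahedral axiom gives a triangle $M\to K\to D_C\to M[1]$. Hence $K$ and its summand $\mu C$ belong to $\M$. Conversely, $\mu C\in\M$ implies $C\in\D*\M[1]$ by definition. This proves the first equality.

If moreover $C\in\lD$, then $M\to D$ is a left $\D$-approximation, so $C\in\mu^{-1}(\M;\D)$. The reverse inclusion follows from Lemma~\ref{lem:basic}(1) and the first equality.
\end{proof}

\section{The mutated pair}

Let $\PD$ be the collection of cotorsion pairs $(\X,\Y)$ with $\D\subset I(\X)$, that is, with $\D\subset\X\subset\lD$. In this section we fix $(\X,\Y)\in\PD$.

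\begin{defn}
The \emph{forward $\D$-mutation} of $(\X,\Y)$ is the pair
\[\X^+=\lD\cap(\D*\X[1]),\qquad\Y^+=\rD\cap(\D*\Y[1]),\]
and its \emph{backward $\D$-mutation} is the pair
\[\X^-=\lD\cap(\X[-1]*\D),\qquad\Y^-=\rD\cap(\Y[-1]*\D).\]
We call $(\X,\Y)$ \emph{forward} (resp.\ \emph{backward}) \emph{mutable} if $(\X^+,\Y^+)$ (resp.\ $(\X^-,\Y^-)$) is a cotorsion pair.
\end{defn}

By Lemma~\ref{lem:star}, we always have $\X^+=\mu^{-1}(\X;\D)$. If $\lD=\rD$, then also $\Y^+=\mu^{-1}(\Y;\D)$, and we recover the mutation of \cite{ZZ}. Passing to the opposite category interchanges the two mutations, so we mostly treat the forward one. The next result shows that $\Y^+$ is the only possible right part for $\X^+$. The construction in (3) is similar to those used for rigid objects in \cite{BM,MP}.

\begin{prop}\label{prop:pair}
The following hold.
\begin{enumerate}
\item $\Y^+=(\X^+)^{\perp_1}$.
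\item $\X^+\cap\Y^+=\mu^{-1}(I(\X);\D)\cap\rD$.
\item $\X^+$ is contravariantly finite. More precisely, let $C\in\C$ and let $x:X\to\mu C$ be a right $\X$-approximation. There is $f:\mu^{-1}X\to C$ with $h_Cf=x[1]e_X$, and $(f,p_C):\mu^{-1}X\oplus D_C\to C$ is a right $\X^+$-approximation.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Both sides lie in $\rD$. For $C\in\rD$ and $X\in\X$, Lemma~\ref{lem:basic} gives
\[\Ext^1(\mu^{-1}X,C)\cong\uHom(X,C)\cong\Ext^1(X,\mu C).\]
So $C\in(\X^+)^{\perp_1}$ if and only if $\mu C\in\Y$, and Lemma~\ref{lem:star} applies.

(2) By Lemma~\ref{lem:star}, both sides consist of the objects $C\in\lD\cap\rD$ with $\mu C\in\X\cap\Y$.

(3) The composition $X\to\mu C\to D_C$ factors through $X\to D^X$, and completing this square to a morphism of triangles gives $f$. Morphisms from $\D$ to $C$ factor through $p_C$, so it remains to consider $g:\mu^{-1}X'\to C$ with $X'\in\X$. As $h_Cg$ vanishes on $D^{X'}$, we have $h_Cg=u[1]e_{X'}$ for some $u:X'\to\mu C$. Write $u=xv$. The morphism $v:X'\to X$ induces $v':\mu^{-1}X'\to\mu^{-1}X$ with $e_Xv'=v[1]e_{X'}$. Then $h_C(g-fv')=0$, so $g-fv'$ factors through $p_C$.
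\end{proof}

Thus the only question is whether $\X^+$ is closed under extensions.

\begin{lem}\label{lem:pull}
Let $N,A\in\X^+$ and consider triangles
\[N\to B\to A\xrightarrow{\delta}N[1]\quad\text{and}\quad N\to B'\to D_A\xrightarrow{\delta p_A}N[1].\]
If $B'\in\X^+$, in particular if $\delta p_A=0$, then $B\in\X^+$.
\end{lem}

\begin{proof}
Clearly $B\in\lD$. The octahedral axiom gives a triangle $\mu A\to B'\to B\to(\mu A)[1]$, and $\mu A\in\X$ by Lemma~\ref{lem:star}. So $B\in\D*\X[1]*\X[1]=\D*\X[1]$.
\end{proof}

\begin{prop}\label{prop:easy}
The following are equivalent:
\begin{enumerate}
\item $(\X,\Y)$ is forward mutable;
\item $\mu^{-1}(\X;\D)$ is a torsion class;
\item $\X^+*\D\subset\X^+$.
\end{enumerate}
If $\Ext^1(\D,\X^+)=0$, or if $\D\subset\X[1]$, then these conditions hold and $I(\X^+)=\mu^{-1}(I(\X);\D)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pull}, (3) holds if and only if $\X^+$ is closed under extensions. So the equivalences follow from Propositions~\ref{prop:iy} and~\ref{prop:pair}.

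If $\Ext^1(\D,\X^+)=0$, then (3) is clear and $\mu^{-1}(I(\X);\D)\subset\X^+\subset\rD$. If $\D\subset\X[1]$, then $\X^+=\lD\cap\X[1]$ is closed under extensions. Also $\Ext^1(\D,\Y[1])=0$, so $\mu^{-1}(I(\X);\D)\subset\D*\Y[1]\subset\rD$. In both cases Proposition~\ref{prop:pair}(2) gives the core.
\end{proof}

The first sufficient condition covers the setting of \cite{ZZ}. The second covers all co-$t$-structures, that is, the pairs with $\X\subset\X[1]$. If the core of a co-$t$-structure is silting, then the new core is its left mutation in the sense of \cite{AI}.

\section{Mutation of torsion pairs}

In the rest of the paper we assume, as in \cite{ZZ}, that $\C$ has a Serre functor $\Se$. Thus $\Se$ is an autoequivalence with natural isomorphisms $\Hom(A,B)\cong\Hom(B,\Se A)^*$. Put $\tau=\Se[-1]$. By \cite{RV}, each $D\in\ind\D$ lies in an Auslander--Reiten triangle
\[\tau D\to E_D\xrightarrow{\pi}D\xrightarrow{\eta}\tau D[1].\]
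This means that $\eta\neq0$, every non-retraction to $D$ factors through $\pi$, and every non-section from $\tau D$ factors through $\tau D\to E_D$. Since $\Hom(\D,\tau D)\cong\Ext^1(D,\D)^*=0$, we have
\begin{equation}\label{eq:mutau}
\mu(\tau D)=\tau D[-1]=\Se D[-2].
\end{equation}
We need two standard consequences of Serre duality.

\begin{lem}\label{lem:AR}
\begin{enumerate}
\item If $\Hom(\D,G)\neq0$, then there are $D\in\ind\D$ and a non-zero morphism $\gamma:D\to G$ such that $\gamma r=0$ for every non-retraction $r:D'\to D$ with $D'\in\D$.
\item Let $D\in\ind\D$ and let $f:N\to\tau D$ be non-zero with cone $G$. Then $\eta=f[1]\delta$ for some $\delta:D\to N[1]$, and there are triangles
\[N\to B\to D\xrightarrow{\delta}N[1]\quad\text{and}\quad B\to E_D\to G\to B[1].\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use $\Hom(-,G)\cong\Hom(\Se^{-1}G,-)^*$. Let $\ell:\Se^{-1}G\to D_0$ be a minimal left $\D$-approximation. Then $D_0\neq0$, so there is a retraction $q:D_0\to D$ with $D$ indecomposable. The morphisms $r\ell$, where $r:D_0\to D$ is not a retraction, form a subspace $R$ of $\Hom(\Se^{-1}G,D)$. It does not contain $q\ell$, since otherwise a retraction $q-r$ would annihilate $\ell$, contrary to minimality. Let $\gamma$ correspond to a non-zero linear form vanishing on $R$. If $r:D'\to D$ is as in the statement and $u:\Se^{-1}G\to D'$, then $u$ factors through $\ell$, so $ru\in R$. Hence $\gamma r=0$.

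(2) As $f\neq0$, the morphism $\tau D\to G$ is not a section. So it factors through $\tau D\to E_D$ and annihilates $\eta[-1]$. This gives $\delta$, and the octahedral axiom for $f[1]\delta$ gives the triangles.
\end{proof}

We first decide when a given pair is mutable.

\begin{thm}\label{thm:test}
For $(\X,\Y)\in\PD$, the following are equivalent:
\begin{enumerate}
\item $(\X,\Y)$ is forward mutable;
\item $E_D\in\X^+*\Y^+[1]$ for each $D\in\ind\D$;
\item for each $D\in\ind\D$, we have $\tau D\in\Y^+[1]$ or $E_D\in\X^+*\Y^+[1]$.
\end{enumerate}
\end{thm}

\begin{proof}
Only (3)$\Rightarrow$(1) needs a proof. Let $C\in\C$. By Proposition~\ref{prop:pair}(3), there is a triangle
\[N\xrightarrow{f}C\to G\xrightarrow{w}N[1]\]
with $f$ a minimal right $\X^+$-approximation. By Proposition~\ref{prop:pair}(1), we have to show that $\Hom(\X^+,G)=0$. Let $\alpha:A\to G$ be a morphism with $A\in\X^+$. We make two observations, the first of which is the argument of Wakamatsu's lemma.

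(a) \emph{If the cocone $B$ of $w\alpha$ belongs to $\X^+$, then $\alpha=0$.} Indeed, as $f[1]w\alpha=0$, the morphism $f$ extends along $N\to B$. The extension factors through $f$, so $N\to B$ is a section by minimality. Thus $w\alpha=0$, and $\alpha$ lifts to $C$. The lift factors through $f$, whence $\alpha=0$.

(b) \emph{If $\alpha p_A=0$, then $\alpha=0$.} This follows from (a) and Lemma~\ref{lem:pull}.

By (b), it suffices to prove that $\Hom(\D,G)=0$. Suppose otherwise, and choose $\gamma:D\to G$ as in Lemma~\ref{lem:AR}(1). If $r:A\to D$ is a non-retraction with $A\in\X^+$, then $\gamma rp_A=0$, and so $\gamma r=0$ by (b). Consider the triangle
\[N\xrightarrow{a}B\xrightarrow{b}D\xrightarrow{w\gamma}N[1].\]
By (a), we have $B\notin\X^+$. In particular $w\gamma\neq0$. Hence $\Hom(N,\tau D)\cong\Ext^1(D,N)^*\neq0$, and $\tau D\notin\Y^+[1]$. So (3) provides a triangle
\[N'\xrightarrow{n}E_D\to Y[1]\to N'[1]\qquad\text{with }N'\in\X^+,\ Y\in\Y^+.\]
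Since $b$ is not a retraction, it factors through $\pi$. As $B$ is an extension of objects of $\X^+$, we have $\Hom(B,Y[1])=0$. Therefore $b=\pi nt$ for some $t:B\to N'$. On the other hand, $\pi n$ is not a retraction, so $\gamma\pi n=0$ and $\pi n=bu$ for some $u:N'\to B$. Then $b(1_B-ut)=0$, so $1_B=ut+av$ for some $v:B\to N$. Thus $B$ is a direct summand of $N'\oplus N\in\X^+$, a contradiction.
\end{proof}

To obtain necessary conditions on $\D$, we need pairs on which mutation can be tested. They are provided by a universal extension in the style of Bongartz \cite{B}. Note that if $\add(\D\cup\{M\})$ is rigid for an object $M$, then it is the left part of a pair in $\PD$, by Hom-finiteness and Proposition~\ref{prop:iy}.

\begin{lem}\label{lem:probe}
For each $D\in\ind\D$, there is a rigid pair $(\X,\Y)\in\PD$ such that the cone of the minimal right $\X^+$-approximation of $\tau D$ lies in $\D[1]*\D[2]$.
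\end{lem}

\begin{proof}
Put $S=\tau D[-1]$ and take a triangle $D_1\to M\xrightarrow{m}S\to D_1[1]$ as in \eqref{eq:Z}, so that $\Ext^1(M,\D)=0$. We have $\Ext^1(\D,S)=0$ and $\Ext^1(S,S)\cong\Ext^1(D,D)=0$. The triangle now gives successively $\Ext^1(\D,M)=0$, $\Ext^1(M,S)=0$ and $\Ext^1(M,M)=0$. So $\X=\add(\D\cup\{M\})$ is the left part of a rigid pair in $\PD$.

Since $\Ext^1(\X,D_1)=0$, the morphism $m$ is a right $\X$-approximation. By \eqref{eq:mutau} and Proposition~\ref{prop:pair}(3), the composition
\[\mu^{-1}M\xrightarrow{e_M}M[1]\xrightarrow{m[1]}\tau D\]
is a right $\X^+$-approximation. The two factors have cones $D^M[1]$ and $D_1[2]$, so its cone lies in $\D[1]*\D[2]$. This class is closed under summands by Lemma~\ref{lem:star}.
\end{proof}

We can now prove the main result. The idea of studying extensions ending in $D$ through a minimal approximation of $\tau D$ is taken from J{\o}rgensen's work on Auslander--Reiten triangles in subcategories \cite{J}.

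\begin{thm}\label{thm:main}
Let $\D$ be a functorially finite rigid subcategory of $\C$. The following are equivalent:
\begin{enumerate}
\item for every cotorsion pair $(\X,\Y)$ with $\D\subset I(\X)$, the subcategory $\mu^{-1}(\X;\D)$ is a torsion class;
\item the same holds for every rigid cotorsion pair with $\D\subset I(\X)$;
\item for each $D\in\ind\D$, we have $\mu^3(\tau D)=0$ or $\mu^3(E_D)=0$.
\end{enumerate}
In this case the cotorsion pair with left part $\mu^{-1}(\X;\D)$ has right part $\rD\cap(\D*\Y[1])$ and core $\mu^{-1}(I(\X);\D)\cap\rD$.
\end{thm}

\begin{proof}
The last assertion is Proposition~\ref{prop:pair}, and (1)$\Rightarrow$(2) is trivial.

(3)$\Rightarrow$(1). If an object $C$ satisfies $\mu^3C=0$, then Lemmas~\ref{lem:basic} and~\ref{lem:star} give
\begin{equation}\label{eq:small}
\mu C\in\rD\cap(\D*\D[1])\subset\Y^+.
\end{equation}
For $C=\tau D$, this means $\tau D\in\Y^+[1]$ by \eqref{eq:mutau}. For $C=E_D$, it implies $E_D\in\D*\Y^+[1]$. Hence Theorem~\ref{thm:test} applies.

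(2)$\Rightarrow$(3). Let $D\in\ind\D$ and let $(\X,\Y)$ be given by Lemma~\ref{lem:probe}. We have a triangle
\[N\xrightarrow{f}\tau D\to G\to N[1]\]
with $f$ a minimal right $\X^+$-approximation and $G[-1]\in\D*\D[1]$, that is, $\mu^2(G[-1])=0$. If $N=0$, then $\mu(\tau D)\cong G[-1]$ and $\mu^3(\tau D)=0$. So assume that $N\neq0$.

As $(\X^+,\Y^+)$ is a cotorsion pair and $f$ is minimal, $G$ belongs to $\Y^+[1]$. In particular $\Hom(\D,G)=0$. We claim that $N$ is indecomposable. Suppose that $N=N_1\oplus N_2$ with both summands non-zero. By minimality, $f$ is non-zero on each of them. So Lemma~\ref{lem:AR}(2) gives morphisms $\delta_i:D\to N[1]$ which factor through the summands $N_i[1]$ and satisfy $f[1]\delta_i=\eta$. Then $\delta_1-\delta_2$ is non-zero and is annihilated by $f[1]$. So it factors through $G$, which is impossible. This proves the claim.

By Lemma~\ref{lem:AR}(2), there are triangles
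\[N\to B\to D\xrightarrow{\delta}N[1]\quad\text{and}\quad B\to E_D\to G\to B[1]\]
with $\delta\neq0$. We now use (2) a second time. Since $\mu N\in\X$, the subcategory $\X_1=\add(\D\cup\{\mu N\})$ is the left part of a rigid pair in $\PD$. By Lemma~\ref{lem:basic}(2), we have $\X_1^+=\add(\D\cup\{N\})$. This is a torsion class, so it contains $B$. In the exact sequence
\[\Hom(D,D)\to\Ext^1(D,N)\to\Ext^1(D,B)\to0,\]
the first map sends $1_D$ to $\delta$. Hence $\dim_\k\Ext^1(D,B)<\dim_\k\Ext^1(D,N)$, and $N$ is not a summand of $B$. As $N$ is indecomposable, we conclude that $B\in\D$.

Since $\Hom(\D,G)=0$, the morphism $B\to E_D$ is a right $\D$-approximation. So $\mu E_D$ is a summand of $G[-1]$, and $\mu^3(E_D)=0$.
\end{proof}

The first alternative in Theorem~\ref{thm:main}(3) governs the behaviour of cores.

\begin{thm}\label{thm:core}
The following are equivalent:
\begin{enumerate}
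\item every $(\X,\Y)\in\PD$ is forward mutable and satisfies
\[I(\mu^{-1}(\X;\D))=\mu^{-1}(I(\X);\D);\]
\item $\mu^{-1}(\X;\D)$ is rigid for every rigid pair $(\X,\Y)\in\PD$;
\item $\Se\D\subset\D[2]*\D[3]$.
\end{enumerate}
\end{thm}

\begin{proof}
A pair is rigid if and only if its left part equals its core, so (1) implies (2). Assume (2). For $D\in\ind\D$ and $\X$ as in Lemma~\ref{lem:probe}, we have $\Ext^1(D,\X^+)=0$, hence $\Hom(\X^+,\tau D)=0$. So the cone in that lemma is $\tau D$, and (3) follows.

Assume (3). Then $\mu^3(\tau D)=0$ for all $D\in\ind\D$, by \eqref{eq:mutau} and Lemma~\ref{lem:star}. For any $(\X,\Y)\in\PD$, \eqref{eq:small} gives $\tau\D\subset\Y^+[1]$. Thus $\Ext^1(\D,\X^+)=0$ by Serre duality, and Proposition~\ref{prop:easy} gives (1).
\end{proof}

\begin{rem}\label{rem:dual}
Dually, all pairs in $\PD$ are backward mutable if and only if, for each Auslander--Reiten triangle $D\to E\to\tau^{-1}D\to D[1]$ with $D\in\ind\D$, the third iterate of $\mu^{-1}$ annihilates $\tau^{-1}D$ or $E$. They are all backward mutable with new core $\mu(I(\X);\D)$ if and only if $\Se^{-1}\D\subset\D[-3]*\D[-2]$.
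\end{rem}

The next result locates the case treated by Zhou and Zhu. The implications from (1) to (2) and (3) are theirs.

\begin{prop}\label{prop:ZZ}
The following are equivalent:
\begin{enumerate}
\item $\Se\D=\D[2]$;
\item $(\mu^{-1}(\X;\D),\mu^{-1}(\Y;\D))$ is a cotorsion pair for every $(\X,\Y)\in\PD$;
\item forward $\D$-mutation is a bijection from $\PD$ to itself.
\end{enumerate}
\end{prop}

\begin{proof}
By Serre duality, $\rD={}^{\perp_1}(\Se\D[-2])$. So $(\rD,\Se\D[-2])$ is a cotorsion pair, and (1) is equivalent to $\rD=\lD$. If this holds, then Proposition~\ref{prop:easy} and Lemma~\ref{lem:star} give (2). By their duals and Lemma~\ref{lem:basic}, backward mutation is then inverse to forward mutation, which gives (3).

For the converses, note that $\mu^{-1}(\rD;\D)=\lD$ and $\mu(\lD;\D)=\rD$ by Lemma~\ref{lem:basic}. Applying (2) to $(\D,\rD)$, we find that $(\D,\lD)$ is a cotorsion pair, so $\lD=\rD$.

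Assume (3). Then $\lD=\X^+$ for some $(\X,\Y)\in\PD$, and Lemma~\ref{lem:star} gives $\rD=\mu(\lD;\D)\subset\X\subset\lD$. So $\rD$ and $\lD$ are both left parts of pairs in $\PD$, and both mutate to $\lD$. By injectivity they are equal.
\end{proof}

For cluster tilting subcategories, Theorem~\ref{thm:test} takes an explicit form.

\begin{cor}\label{cor:ct}
Let $\X\supset\D$ be cluster tilting. Then $\mu^{-1}(\X;\D)$ is a torsion class if and only if, for each $D\in\ind\D$, either $\Se D[-2]\in\D$ or the category $\X$ has a right almost split morphism $D'\to D$ with $D'\in\D$.
\end{cor}

\begin{proof}
Let $D\in\ind\D$ and $S=\Se D[-2]$. Serre duality gives $\Hom(\X,\tau D)=0$. Hence $S\in\X^{\perp_1}=\X$, and for $X\in\X$ the morphism $\pi$ identifies $\Hom(X,E_D)$ with the space of non-retractions $X\to D$. So the second alternative says that $E_D$ has a right $\X$-approximation by an object of $\D$, or equivalently that $E_D\in\D*\X[1]$.

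If $S\in\D$, then $\tau D\in\Y^+[1]$. If $E_D\in\D*\X[1]$, then the term $Z$ of the triangle \eqref{eq:Z} for $E_D$ lies in $\lD\cap(\D*\D*\X[1])=\X^+$, so $E_D\in\X^+*\Y^+[1]$. Thus the condition is sufficient by Theorem~\ref{thm:test}.

Conversely, suppose that $\X^+$ is a torsion class and $S\notin\D$. Then $e_S:\mu^{-1}S\to\tau D$ is non-zero with cone $D^S[1]$. By Lemma~\ref{lem:AR}(2), we get $E_D\in\X^+*\D*\D[1]=\X^+*\D[1]\subset\D*\X[1]$.
\end{proof}

\section{The torsion class generated by a mutation}

Let $(\X,\Y)\in\PD$. Even if it is not forward mutable, $({}^{\perp_1}(\Y^+),\Y^+)$ may be a cotorsion pair. In that case ${}^{\perp_1}(\Y^+)$ is the smallest torsion class containing $\X^+$, because any torsion class $\T\supset\X^+$ satisfies $\T^{\perp_1}\subset\Y^+$.

\begin{thm}\label{thm:closure}
Assume that $\D=\add D$ for an object $D$. Then $({}^{\perp_1}(\Y^+),\Y^+)$ is a cotorsion pair if and only if $\W=\mu^{-1}(\Y;\D)\cap\rD$ is covariantly finite.
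\end{thm}

\begin{proof}
By Lemma~\ref{lem:star}, we have $\W=\Y^+\cap\lD$. Suppose first that $({}^{\perp_1}(\Y^+),\Y^+)$ is a cotorsion pair. Since $\lD=(\Se^{-1}\D[2])^{\perp_1}$, any object $C$ has a left $\lD$-approximation $C\to Z$. Take a triangle $Z\to V\to U\to Z[1]$ with $V\in\Y^+$ and $U\in{}^{\perp_1}(\Y^+)\subset\lD$. Then $V\in\W$, and $C\to V$ is a left $\W$-approximation.

Now suppose that $\W$ is covariantly finite. By Proposition~\ref{prop:pair}(1), $\Y^+$ is closed under extensions, so it suffices to find a left $\Y^+$-approximation of each object $C$. As $\D\subset\Y^+$, the triangle \eqref{eq:Z} for $V\in\Y^+$ has the form
\[K_V\xrightarrow{a_V}W_V\to V\xrightarrow{\epsilon_V}K_V[1]\qquad\text{with }K_V\in\D,\ W_V\in\W.\]
Since $\Hom(C,D[1])$ is finite dimensional, there is $g:C\to V$ with $V\in\Y^+$ such that every morphism from $C$ to $\D[1]$ which factors through $\Y^+$ factors through $g$. Every such morphism then factors through $\epsilon=\epsilon_Vg$. Form a triangle
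\[K_V\xrightarrow{a}C_1\xrightarrow{b}C\xrightarrow{\epsilon}K_V[1].\]
Comparing it with the previous one gives $u:C_1\to W_V$ with $ua=a_V$. Let $\ell:C_1\to W$ be a left $\W$-approximation. Then $u$ factors through $\ell$, so $a_V$ factors through $\ell a$. Form a triangle
\[C_1\xrightarrow{\binom{b}{\ell}}C\oplus W\xrightarrow{(h,\,h')}V_1\to C_1[1].\]
We show that $h$ is the required approximation.

By the octahedral axiom, $V_1$ is a cone of $\ell a:K_V\to W$. Hence $V_1\in\D*\Y[1]*\D[1]=\D*\Y[1]$, and $\Ext^1(D,V_1)$ is the kernel of $\Hom(D,(\ell a)[2])$. This kernel is contained in that of $\Hom(D,a_V[2])$, which is zero because $\Ext^1(D,V)=0$. So $V_1\in\Y^+$.

Let $g':C\to V'$ with $V'\in\Y^+$. As $\epsilon_{V'}g'$ factors through $\epsilon$, we have $\epsilon_{V'}g'b=0$. So $g'b$ factors through $W_{V'}$, and therefore $g'b=v\ell$ for some $v$. Then $(g',-v)$ factors through $(h,h')$, and $g'$ factors through $h$.
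\end{proof}

\begin{cor}
Let $(\X,\Y)$ be a cotorsion pair with $\Y=\add T$ for an object $T$, for instance the pair given by a cluster tilting object. For every subcategory $\D\subset I(\X)$, there is a smallest torsion class containing $\mu^{-1}(\X;\D)$, and the corresponding right part is $\Y^+$.
\end{cor}

\begin{proof}
Both $\D$ and $\W\subset\add(T\oplus\mu^{-1}T)$ have finitely many indecomposable objects up to isomorphism, so they are functorially finite.
\end{proof}

\section{Examples and Calabi--Yau categories}

\subsection{Dynkin type $A_2$}

Let $\C$ be the bounded derived category of the quiver $A_2$. Its indecomposable objects can be labelled $X_i$, $i\in\mathbb{Z}$, so that $X_i[1]=X_{i+3}$, the Auslander--Reiten triangles are $X_{i-2}\to X_{i-1}\to X_i\to X_{i+1}$, and $\Hom(X_i,X_j)\neq0$ exactly for $j\in\{i,i+1\}$. We identify subcategories with sets of integers. Each of them is functorially finite, and $\D$ is rigid if and only if no two of its elements differ by $2$ or $3$. The condition $\Se\D=\D[2]$ means $\D-5=\D$.

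\begin{prop}
All pairs in $\PD$ are forward mutable if and only if, for each $i\in\D$, there is $t\in\{1,4,5,7,8\}$ with $i-t\in\D$.
\end{prop}

\begin{proof}
For $j\notin\D$, we have $\mu X_j=X_{j-2}$ if $j-1\in\D$, and $\mu X_j=X_{j-3}$ otherwise. We may assume that $i=0$. Then $\mu^3X_{-2}=0$ if and only if $\D$ contains $-5$, or $-8$, or both $-6$ and $-7$. Similarly, $\mu^3X_{-1}=0$ if and only if $\D$ contains $-1$, or $-4$, or $-7$, or both $-5$ and $-6$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{exm}
Let $\D=m\mathbb{Z}$ with $m\geq4$. The conditions of Theorem~\ref{thm:main} hold exactly for $m\in\{4,5,7,8\}$, those of Theorem~\ref{thm:core} for $m\in\{4,5,8\}$, and those of Proposition~\ref{prop:ZZ} for $m=5$. For $m=6$, the rigid subcategory $\{0,1\}+6\mathbb{Z}$ mutates to $\{0,4\}+6\mathbb{Z}$, which omits the extension $X_5$ of $X_6$ by $X_4$.

For backward mutation, the criterion has $i+t$ in place of $i-t$. So for $\D=\{0,1,7\}+11\mathbb{Z}$, all pairs in $\PD$ are forward mutable, but not all are backward mutable.
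\end{exm}

\subsection{Calabi--Yau categories}

Recall that $\C$ is $d$-Calabi--Yau if $[d]$ is a Serre functor. The positive assertion below for $d=2$ is due to \cite{ZZ}.

\begin{thm}\label{thm:CY}
For any field $\k$ and any integer $d$, the following are equivalent:
\begin{enumerate}
\item $d\in\{1,2,3\}$;
\item in every $d$-Calabi--Yau category, every cotorsion pair is forward and backward mutable with respect to every functorially finite subcategory contained in its core;
\item in every $d$-Calabi--Yau category, for every cotorsion pair $(\X,\Y)$ and every functorially finite $\D\subset I(\X)$, there is a smallest torsion class containing $\mu^{-1}(\X;\D)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $d=1$, then $\Ext^1(D,D)\cong\Hom(D,D)^*$ forces $\D=0$, and the mutations are shifts. If $d\in\{2,3\}$, then Theorem~\ref{thm:core} and Remark~\ref{rem:dual} apply. So (1) implies (2), which clearly implies (3). We now fix $d\notin\{1,2,3\}$ and construct a counterexample to (3).

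\emph{Step 1: the category.} Let $\Lambda$ be the path algebra of an acyclic quiver of type $\widetilde{A}_2$. In this proof, $\tau$ denotes the Auslander--Reiten translation of $D^b(\Lambda)$. We use the following facts on finite dimensional $\Lambda$-modules, see \cite{R}. The regular modules form a $\tau$-stable exact abelian subcategory, and they have no non-zero morphisms to preprojective modules. There is a tube of rank two, whose simple regular modules $R_1,R_2$ satisfy
\[\Hom(R_i,R_j)=0=\Ext^1(R_i,R_i),\qquad\Ext^1(R_i,R_j)\cong\k\qquad(i\neq j).\]
Let $U_n$ be the module in this tube with regular socle $R_1$ and regular length $n$. Every non-zero regular submodule of $U_n$ contains $R_1$, and $U_{2n}$ is an iterated extension of copies of $U_2$.

Let $\Gamma=\Lambda\oplus\Lambda^*[-d]$ be the trivial extension, viewed as a dg algebra with zero differential, and let $\C=\per\Gamma$ be its perfect derived category. It is Hom-finite and Krull--Schmidt. The bimodule isomorphism $\Gamma^*\cong\Gamma[d]$ and the duality $\Hom(A,B)^*\cong\Hom(B,A\otimes^{\mathbf L}_\Gamma\Gamma^*)$ for perfect $A$ (see \cite[Section~10]{K}) show that it is $d$-Calabi--Yau. The morphisms $\Lambda\to\Gamma\to\Lambda$ give triangle functors
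\[F=-\otimes^{\mathbf L}_\Lambda\Gamma:D^b(\Lambda)\to\C,\qquad P=-\otimes^{\mathbf L}_\Gamma\Lambda:\C\to D^b(\Lambda)\]
with $PF\cong\mathrm{id}$. By adjunction and Serre duality in $D^b(\Lambda)$, we have
\begin{equation}\label{eq:FF}
\Hom(FU,FV[n])\cong\Hom(U,V[n])\oplus\Hom(V,U[d-n])^*.
\end{equation}
Tensoring $V\in D^b(\Lambda)$ with $0\to\Lambda^*[-d]\to\Gamma\to\Lambda\to0$ gives a triangle $\tau V[1-d]\to FV\to V\to\tau V[2-d]$ in the derived category of $\Gamma$, where $\Gamma$ acts on $V$ and $\tau V$ through $\Lambda$. So for $T\in\C$, adjunction gives an exact sequence
\begin{equation}\label{eq:les}
\begin{split}
\Hom(PT,V[n-1])&\to\Hom(PT,\tau V[n+1-d])\to\Hom(T,FV[n])\\
&\to\Hom(PT,V[n])\to\Hom(PT,\tau V[n+2-d]).
\end{split}
\end{equation}

\emph{Step 2: the cotorsion pair.} Put $R=R_1\oplus R_2[-1]$. Then $\Hom(R,R[n])=0$ unless $n\in\{0,2\}$. As $d\notin\{1,3\}$, \eqref{eq:FF} shows that $\X=\add FR$ is rigid. So it is a torsion class whose core contains $\D=\add FR_1$. As $d\neq2$, the space $\Hom(FR_2[-1],FR_1)$ is one dimensional. Applying $F$ to the non-split triangle $R_2[-1]\to R_1\to U_2\to R_2$, we therefore obtain
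\[\X^+=\add(FR_1\oplus FU_2).\]
Suppose that there is a smallest torsion class $\T$ containing $\X^+$.

\emph{Step 3: for $T\in\T$, no non-zero preinjective module is a summand of $PT$.} Let $\V$ be the set of objects $\tau^iJ$ of $D^b(\Lambda)$, with $i\in\mathbb{Z}$ and $J$ indecomposable injective. It consists of the indecomposable preinjective modules and the shifts by $[1]$ of the indecomposable preprojective ones. For $V\in\V$, a regular module $U$ and $n\neq0$, we have $\Hom(V,V[n])=0=\Hom(U,V[n])$. Thus $FV$ is rigid by \eqref{eq:FF}, and each ${}^{\perp_1}(FV[n-1])$ is a torsion class. By \eqref{eq:les}, it contains $\X^+$ unless $n\in\{0,d-1\}$. Hence
\begin{equation}\label{eq:van}
\Hom(\T,FV[n])=0\qquad\text{for }V\in\V,\ n\notin\{0,d-1\}.
\end{equation}
Fix $T\in\T$, and let $\Sigma$ be the set of integers $n$ with $\Hom(PT,\V[n])\neq0$. It is finite. Since $\tau\V=\V$, we deduce from \eqref{eq:van} and from \eqref{eq:les}, used in degrees $n$ and $n+d-1$, that for $n\in\Sigma$
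\[n-(d-2)\notin\Sigma\ \Rightarrow\ n\in\{0,d-1\},\qquad n+(d-2)\notin\Sigma\ \Rightarrow\ n\in\{0,1-d\}.\]
Suppose that $\Sigma$ is not empty. If $d\geq4$, apply the first implication to $\min\Sigma$ and the second to $\max\Sigma$. If $d\leq0$, do the opposite. In both cases $\min\Sigma\geq0\geq\max\Sigma$, so $\Sigma\subset\{0\}$. A summand $V\in\V$ of $PT$ would give $1\in\Sigma$, because $\Hom(V,\tau V[1])\neq0$. This proves the assertion.

\emph{Step 4: the contradiction.} Let $R_1\to J$ be an injective envelope, and let $T\to FJ$ be a right $\T$-approximation. For each $n$, extend $R_1\to J$ to $j_n:U_{2n}\to J$. Since $FU_{2n}\in\T$, the morphism $Fj_n$ factors through $T$. So $j_n$ factors through $PT$, which is a direct sum of shifted modules. A composition $U_{2n}\to H[i]\to J$, with $H$ a module, vanishes if $i\neq0$ or if $H$ is preprojective. By Step~3, $j_n$ therefore factors through the regular part $H_0$ of the degree zero cohomology of $PT$. The kernel of the resulting morphism $U_{2n}\to H_0$ is regular and does not contain $R_1$, so it is zero. Thus $U_{2n}$ embeds into the finite dimensional module $H_0$ for all $n$, which is absurd.
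\end{proof}

\end{document}
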